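\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\rat}{{\mathbb Q}}
\newcommand{\sm}{\setminus}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Qc}{{\mathcal Q}}
\DeclareMathOperator{\rank}{rank}

\title{A Short Proof for Coincident Rigidity in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guler and Jackson determined which graphs have an infinitesimally rigid realisation in the plane with three given vertices at the same point. We give a short proof of their theorem which uses only linear algebra. The proof works for any set $T$ of coincident vertices, and also verifies their conjectured characterisation of independence for arbitrary $T$.
\end{abstract}

\section{Introduction}
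A {\em framework} $(G,p)$ in the plane consists of a finite simple graph $G=(V,E)$ and a {\em realisation} $p:V\to\R^2$. An {\em infinitesimal motion}, or {\em motion} for short, of $(G,p)$ is a map $q:V\to\R^2$ such that
\begin{equation}\label{eq:motion}
(p(u)-p(v))\cdot(q(u)-q(v))=0\quad\mbox{for all $uv\in E$.}
\end{equation}
The framework is {\em infinitesimally rigid} if its space of motions has dimension at most three. The graph $G$ is {\em rigid} if $(G,p)$ is infinitesimally rigid whenever $p$ is {\em generic}, that is, whenever its coordinates are algebraically independent over $\rat$. This agrees with the definition of rigidity by continuous motions, by a result of Asimow and Roth \cite{AR}. The rigid graphs were characterised by Pollaczek-Geiringer \cite{PG} and, later, by Laman \cite{L}.

Much less is known about realisations in special position. We will be concerned with {\em $T$-coincident} realisations, in which all vertices of a given set $T\subseteq V$ are mapped to one point. Note that a motion may give these vertices different velocities. For $S\subseteq V$, let $G/S$ be the graph obtained by identifying the vertices of $S$ and discarding loops and repeated edges. The case $|T|=2$ was settled by Fekete, Jord\'an and Kaszanitzky \cite{FJK}: an infinitesimally rigid, $\{u,v\}$-coincident realisation exists exactly when $G-uv$ and $G/\{u,v\}$ are rigid. Their result has analogues on the cylinder \cite{JKN} and in normed planes \cite{DHN}. Guler and Jackson settled the case $|T|=3$.

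\begin{theorem}\cite[Theorem 1.2]{GJ}\label{thm:three}
Let $T$ be a set of three vertices of a graph $G$, and let $G'$ be obtained from $G$ by deleting the edges induced by $T$. Then $G$ has an infinitesimally rigid, $T$-coincident realisation in $\R^2$ if and only if $G'$ is rigid and $G'/S$ is rigid for every $S\subseteq T$ with $|S|\geq 2$.
\end{theorem}

The proof in \cite{GJ}, which is the only one we know of, follows the strategy of \cite{FJK}. It constructs a matroid from sparsity counts and finds its rank function by uncrossing. It then identifies this matroid with the coincident rigidity matroid, using four extension operations and rank calculations for seven base graphs, and finishes with the rank formula of Lov\'asz and Yemini \cite{LY}.

We will replace all of this by one observation: every motion is constant on the vertices of $T$ which belong to a given minimal dependent set of edges. Contracting these vertices does not change the space of motions, so we can use induction on $|T|$. The argument needs neither \cite{FJK} nor any characterisation of rigid graphs, and the size of $T$ plays no part in it. Given a partition $\Pc$ of $T$, let $G/\Pc$ be obtained from $G$ by contracting each part of $\Pc$ to a vertex.

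\begin{theorem}\label{thm:main}
Let $T$ be a non-empty set of vertices of a graph $G$, and let $G'$ be obtained from $G$ by deleting the edges induced by $T$. Then $G$ has an infinitesimally rigid, $T$-coincident realisation in $\R^2$ if and only if $G'/\Pc$ is rigid for every partition $\Pc$ of $T$.
\end{theorem}

The proofs of Theorems \ref{thm:three} and \ref{thm:main} are complete by the end of Section \ref{sec:proof}. In Section \ref{sec:sparse} we use the same observation to verify \cite[Conjecture 5.1]{GJ}.

\section{Preliminaries}\label{sec:prelim}
The {\em rigidity matrix} $R(G,p)$ is the $|E|\times 2|V|$ matrix of coefficients of the linear system (\ref{eq:motion}). Its rank is at most $2|V|-3$ when $|V|\geq 2$. We say that $(G,p)$ is {\em independent} if the rows of $R(G,p)$ are linearly independent. Let $f(G,p)=2|V|-\rank R(G,p)$ be the dimension of the space of motions, and let $f(G)$ be the minimum of $f(G,p)$ over all realisations $p$. This minimum is attained when $p$ is generic, so $G$ is rigid if and only if $f(G)\leq 3$. For a subgraph $H$ of $G$, we abbreviate $(H,p|_{V(H)})$ to $(H,p)$.

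A {\em stress} of $(G,p)$ is a vector $\omega\in\R^E$ in the left kernel of $R(G,p)$. Writing $N_G(v)$ for the set of neighbours of $v$, this means that
\begin{equation}\label{eq:stress}
\sum_{u\in N_G(v)}\omega_{uv}\,(p(u)-p(v))=0\quad\mbox{for all $v\in V$.}
\end{equation}
A {\em circuit} of $(G,p)$ is a subgraph $C$, without isolated vertices, whose edges index a minimal dependent set of rows of $R(G,p)$. Thus $(C,p)$ has a non-zero stress which is unique up to scaling, and this stress is non-zero on every edge of $C$.

Let $\emptyset\neq T\subseteq V$. We call $p$ {\em $T$-generic} if $p(t)=0$ for all $t\in T$ and the coordinates of the points $p(v)$, $v\in V\sm T$, are algebraically independent over $\rat$.

\begin{lemma}\label{lem:generic}
Let $p$ be a $T$-generic realisation of $G$ and $H$ be a subgraph of $G$.\\
(a) We have $\rank R(H,p')\leq\rank R(H,p)$ for every $T$-coincident realisation $p'$ of $G$.\\
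(b) If $|V(H)\cap T|\leq 1$, then $f(H,p)=f(H)$.
\end{lemma}
\begin{proof}
Translations do not change the rigidity matrix, so we may assume that $p'$ maps $T$ to the origin. For such realisations, each minor of the rigidity matrix is an integer polynomial in the coordinates of the vertices outside $T$. If it vanishes at $p$ then it vanishes identically. This gives (a). Part (b) follows, since every realisation of such a subgraph $H$ extends to a $T$-coincident realisation of $G$.
\end{proof}

A $T$-coincident realisation $p$ of $G$ induces a realisation of $G/S$ for each non-empty $S\subseteq T$, and of $G/\Pc$ for each partition $\Pc$ of $T$. We denote these by $p$ as well. It is immediate from (\ref{eq:motion}) that the motions of $(G/S,p)$ can be identified with the motions of $(G,p)$ which are constant on $S$, and similarly for $\Pc$. Hence, as observed in \cite[Section 2]{GJ} for a single set,
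\begin{equation}\label{eq:contract}
f(G,p)\geq f(G/S,p)\quad\mbox{and}\quad f(G,p)\geq f(G/\Pc,p).
\end{equation}

\section{Motions of circuits}\label{sec:circuits}
Throughout this section, $T$ is a non-empty set of vertices which induces no edges in $G$, and $p$ is a $T$-generic realisation of $G$. We fix a circuit $C$ of $(G,p)$, a non-zero stress $\omega$ of $(C,p)$ and a motion $q$ of $(C,p)$. Our aim is to show that $q$ is constant on $V(C)\cap T$. We will do this by using $q$ to build new stresses of $(C,p)$, which can only be multiples of $\omega$.

The first lemma is a known type of perturbation argument. It is an infinitesimal form of Connelly's result \cite{C} that the stresses of a generic framework are shared by all frameworks with the same edge lengths. A version for two coincident vertices is used by Cruickshank \cite[Section 3]{Cr} in his proof of the vertex splitting conjecture for global rigidity.

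\begin{lemma}\label{lem:perturb}
For every $v\in V(C)\sm T$ we have $\sum_{u\in N_C(v)}\omega_{uv}\,(q(u)-q(v))=0$.
\end{lemma}
\begin{proof}
Choose $x\in\R^2$ and, for $s\in\R$, let $p_s$ be obtained from $p$ by moving $v$ to $p(v)+sx$. Since $v\notin T$, the realisation $p_s$ is $T$-coincident, so the rows of $R(C,p_s)$ are dependent by Lemma \ref{lem:generic}(a). Fix $e\in E(C)$. The rows indexed by $E(C)-e$ are independent when $s=0$, and hence for all $s$ close to $0$. For these $s$, there is a unique stress $\omega^s$ of $(C,p_s)$ with $\omega^s_e=\omega_e$, and Cramer's rule shows that $\omega^s\to\omega$ as $s\to 0$. Since $\omega^s$ is a stress of $(C,p_s)$ and $q$ is a motion of $(C,p)$,
\[
0=\sum_{ab\in E(C)}\omega^s_{ab}\,(p_s(a)-p_s(b))\cdot(q(a)-q(b))
=s\,x\cdot\sum_{u\in N_C(v)}\omega^s_{uv}\,(q(v)-q(u)).
\]
Divide by $s$ and let $s\to 0$. The lemma follows since $x$ is arbitrary.
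\end{proof}

Let $x^\perp$ denote the image of $x\in\R^2$ under a quarter turn about the origin. For each edge $e=uv$ of $C$ we have $p(u)\neq p(v)$, so (\ref{eq:motion}) gives a unique $\lambda_e\in\R$ with $q(u)-q(v)=\lambda_e(p(u)-p(v))^\perp$. These scalars are familiar from the correspondence between motions and parallel redrawings, see \cite{W}. We can now define
\begin{equation}\label{eq:c}
c_e=q(u)-\lambda_e\,p(u)^\perp=q(v)-\lambda_e\,p(v)^\perp .
\end{equation}
If we think of $e$ as a rigid plate which covers the plane and moves with $u$ and $v$, then $\lambda_e$ is its angular velocity and $c_e$ is its velocity at the origin.

\begin{lemma}\label{lem:key}
The vector $c_e$ is the same for all $e\in E(C)$. In particular, $q$ is constant on $V(C)\cap T$.
\end{lemma}
\begin{proof}
Let $\pi:\R^2\to\R$ be either of the two coordinate functions, and put $\omega'_e=\pi(c_e)\,\omega_e$ for $e\in E(C)$. For each $v\in V(C)$, with all sums taken over $u\in N_C(v)$, equation (\ref{eq:c}) gives
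\begin{align*}
\sum_u\omega'_{uv}\,(p(u)-p(v))
&=\pi(q(v))\sum_u\omega_{uv}\,(p(u)-p(v))\\
&\qquad-\pi(p(v)^\perp)\sum_u\omega_{uv}\lambda_{uv}\,(p(u)-p(v)).
\end{align*}
The first term on the right is zero by (\ref{eq:stress}). If $v\in T$, then the second term is zero because $p(v)=0$. If $v\notin T$, then it is zero because a quarter turn takes its sum to the sum in Lemma \ref{lem:perturb}. Hence $\omega'$ is a stress of $(C,p)$, and so is a multiple of $\omega$. Since $\omega$ has no zero entries, $\pi(c_e)$ does not depend on $e$. This proves the first statement. The second follows because $q(t)=c_e$ whenever $e$ is an edge of $C$ incident with $t\in T$.
\end{proof}

\section{Coincident rigidity}\label{sec:main}
We first use Lemma \ref{lem:key} to find the dimension of the space of motions of every $T$-generic framework.

\begin{theorem}\label{thm:dim}
Suppose that $T$ is a non-empty set of vertices which induces no edges in a graph $G$, and that $p$ is a $T$-generic realisation of $G$. Then
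\[
f(G,p)=\max\{f(G/\Pc):\mbox{$\Pc$ is a partition of $T$}\}.
\]
\end{theorem}
\begin{proof}
By (\ref{eq:contract}), we have $f(G,p)\geq f(G/\Pc,p)\geq f(G/\Pc)$ for every $\Pc$. We find a partition for which equality holds by induction on $|T|$. If $f(G,p)=f(G)$, then we take the partition into singletons. This covers the case $|T|=1$, by Lemma \ref{lem:generic}(b).

Suppose that $f(G,p)>f(G)$. Then some set of edges is independent in a generic realisation of $G$ but dependent in $(G,p)$. Hence $(G,p)$ has a circuit $C$ whose generic realisations are independent. Put $S=V(C)\cap T$. Since $f(C,p)>f(C)$, Lemma \ref{lem:generic}(b) gives $|S|\geq 2$. Every motion of $(G,p)$ restricts to a motion of $(C,p)$, and so is constant on $S$ by Lemma \ref{lem:key}. Thus $f(G,p)=f(G/S,p)$.

Let $T'$ be the image of $T$ in $G/S$. Then $|T'|<|T|$, the set $T'$ induces no edges in $G/S$, and $p$ is a $T'$-generic realisation of $G/S$. By induction, $f(G/S,p)=f((G/S)/\Qc)$ for some partition $\Qc$ of $T'$. Replacing the contracted vertex by the elements of $S$ turns $\Qc$ into a partition $\Pc$ of $T$ with $G/\Pc=(G/S)/\Qc$, and we have $f(G,p)=f(G/\Pc)$.
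\end{proof}

\subsection{Proof of Theorems \ref{thm:three} and \ref{thm:main}}\label{sec:proof}
Let $p$ be a $T$-generic realisation of $G$. By Lemma \ref{lem:generic}(a), $G$ has an infinitesimally rigid, $T$-coincident realisation if and only if $f(G,p)\leq 3$. The edges induced by $T$ give zero rows in $R(G,p)$, so $f(G,p)=f(G',p)$. By Theorem \ref{thm:dim}, this number is at most three if and only if $G'/\Pc$ is rigid for every partition $\Pc$ of $T$. This proves Theorem \ref{thm:main}.

When $|T|=3$, a partition of $T$ has at most one part of size greater than one. The graphs $G'/\Pc$ are therefore $G'$ and the graphs $G'/S$ with $S\subseteq T$ and $|S|\geq 2$. This proves Theorem \ref{thm:three}.
\qed

\subsection{Independence}\label{sec:sparse}
Guler and Jackson call a graph $G=(V,E)$ {\em strongly $T$-sparse} if it satisfies the following conditions.
\begin{itemize}
\item[(S.1)] The set $T$ induces no edges.
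\item[(S.2)] Each $X\subseteq V$ with $|X|\geq 2$ induces at most $2|X|-3$ edges.
\item[(S.3)] If $\emptyset\neq S\subseteq T$ and $H_1,\ldots,H_k$, $k\geq 1$, are subsets of $V$ which properly contain $S$, then at most $2(|S|-1)+\sum_{i=1}^k(2|H_i\sm S|-1)$ edges are induced by one or more of the sets $H_i$.
\end{itemize}
They proved the next result for $|T|\leq 3$ and conjectured it for all $T$ \cite[Theorem 4.6 and Conjecture 5.1]{GJ}. The case $|T|=1$ is the theorem of Pollaczek-Geiringer and Laman. Our proof of necessity is that of \cite[Lemma 3.1]{GJ}.

\begin{theorem}\label{thm:sparse}
Let $T$ be a non-empty set of vertices of a graph $G=(V,E)$ and $p$ be a $T$-generic realisation of $G$. Then $(G,p)$ is independent if and only if $G$ is strongly $T$-sparse.
\end{theorem}
\begin{proof}
Suppose that $(G,p)$ is independent. Then (S.1) holds since $R(G,p)$ has no zero rows, and (S.2) follows from the upper bound on the rank of a rigidity matrix. Let $F$ be the set of edges counted in (S.3) and put $J=(V,F)$. Each edge of $J/S$ lies in the image of some $H_i$, and this image has $|H_i\sm S|+1\geq 2$ vertices. Hence $\rank R(J/S,p)\leq\sum_{i=1}^k(2|H_i\sm S|-1)$. By (\ref{eq:contract}), we have $|F|=\rank R(J,p)\leq 2(|S|-1)+\rank R(J/S,p)$, and (S.3) follows.

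Now suppose, for a contradiction, that $G$ is strongly $T$-sparse and $(G,p)$ has a circuit $C$. Put $n=|V(C)|$ and $S=V(C)\cap T$, and let $U_1,\ldots,U_k$ be the vertex sets of the components of $C-S$. We have $k\geq 1$ by (S.1). Let $q$ be a motion of $(C,p)$. By Lemma \ref{lem:key}, there is a $c\in\R^2$ such that $q(v)=c+\lambda_e\,p(v)^\perp$ whenever $v$ is an end of $e\in E(C)$. Since $p(v)\neq 0$ for $v\notin T$, all edges of $C$ which meet $U_i$ have the same value of $\lambda_e$. Thus $q$ is a linear function of $c$ and $k$ scalars. This gives $f(C,p)\leq k+2$, and hence
\[
|E(C)|=\rank R(C,p)+1\geq 2n-k-1.
\]
If $S\neq\emptyset$, then (S.3) with $H_i=U_i\cup S$ gives $|E(C)|\leq 2n-k-2$. If $S=\emptyset$, then each $U_i$ has at least two vertices and (S.2) gives $|E(C)|\leq 2n-3k$. Both are contradictions.
\end{proof}

\section{Closing Remarks}\label{sec:close}

\subsection{\boldmath Partitions are needed when $|T|\geq 4$}
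The statement of Theorem \ref{thm:three} becomes false if we simply allow $T$ to have four vertices. Let $u,u'$ be antipodal vertices of the cube graph $Q$. Construct $G$ by adding a vertex $v$ with the same neighbours as $u$ and a vertex $v'$ with the same neighbours as $u'$, and put $T=\{u,v,u',v'\}$. Contracting both $\{u,v\}$ and $\{u',v'\}$ gives $Q$, which has 8 vertices and 12 edges and so is not rigid. By Theorem \ref{thm:main}, $G$ has no infinitesimally rigid, $T$-coincident realisation.

However, $G$ and all the graphs $G/S$ with $S\subseteq T$ and $|S|\geq 2$ are rigid. As $Q$ is planar and bipartite, any $m\geq 3$ of its vertices induce at most $2m-4$ edges. Hence $G-v'$, which has 9 vertices and 15 edges, satisfies (S.2), and is rigid by the case $|T|=1$ of Theorem \ref{thm:sparse}. So $G$ is rigid, and so are $G/\{u,v\}$ and $G/\{u',v'\}$, which are isomorphic to $G-v'$. Any other $S$ meets both $\{u,v\}$ and $\{u',v'\}$. Then $G/S$ is a wheel with rim $G-T$, together with at most two further vertices each having three neighbours on the rim, and so is rigid.

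\subsection{\boldmath Dimension $d\geq 3$}
Lemma \ref{lem:perturb} and its proof are valid in every dimension. We use $d=2$ in (\ref{eq:c}), where the velocities of the ends of an edge determine a unique infinitesimal isometry of the whole space. In $\R^3$ an edge can also spin about its own line. This is a genuine obstruction: an example based on $K_{5,5}$ in \cite[Section 5.2]{GJ} shows that Theorem \ref{thm:main} fails in $\R^3$ even when $|T|=2$.

\end{document}
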